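\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ba}{\bar{\mathfrak{a}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Rr}{\mathfrak{R}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\bN}{\bar{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\bsA}{\bar{\mathsf{A}}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
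\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}

\title{Types for $\GL_m(D)$ without endo-classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S\'echerre and Stevens proved that every Bernstein block of an inner form of a
$p$-adic general linear group has a type whose Hecke algebra is a tensor product
of affine Hecke algebras of type $A$. We give a short proof. Like theirs, it
starts from the earlier theory of simple types, but it never compares two simple
characters. Instead we attach a finite ring to a family of cuspidal types, show
by a dimension count and an irreducibility argument that this ring is
semisimple, and apply the theorem of Howlett and Lehrer on finite reductive
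groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The theory of types of Bushnell and Kutzko~\cite{BK1} describes the factors of
the Bernstein decomposition~\cite{Be} of a reductive $p$-adic group as module
categories, by means of representations of compact open subgroups. They carried
it out for $\GL_n$ in~\cite{BK,BK2}. For the inner forms of $\GL_n$, the blocks
built from a single cuspidal representation were treated
in~\cite{GSZ,VS1,VS2,VS3,SS4}, and the general case by S\'echerre and Stevens
in~\cite{SS6}. Our purpose is to give a much shorter proof of the main theorem
of that paper.

\medskip

Let $F$ be a nonarchimedean local field whose residue field has $q$ elements,
let $D$ be a central division algebra of finite dimension over $F$, and put
$G=\GL_m(D)$. The category of smooth complex representations of $G$ is the
product of subcategories $\Rr^\fs(G)$, indexed by the inertial classes
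$\fs=[L,\pi]_G$ of pairs made of a Levi subgroup $L$ and an irreducible cuspidal
representation $\pi$ of $L$. An irreducible representation $\rho$ of a compact
open subgroup $K$ is an \emph{$\fs$-type} if an irreducible representation of
$G$ contains $\rho$ exactly when it lies in $\Rr^\fs(G)$. The category
$\Rr^\fs(G)$ is then equivalent to that of left modules over the Hecke algebra
$\Hh(G,\rho)\simeq\End_G(\cInd_K^G\rho)^{\rm op}$.

Write $L=\prod_{j=1}^r\GL_{m_j}(D)$ and $\pi=\bigotimes_j\pi_j$. Partition
$\{1,\dots,r\}$ into classes $I_1,\dots,I_l$, putting $j,k$ together when
$m_j=m_k$ and $\pi_j$ is an unramified twist of $\pi_k$. Let $n(\pi_j)$ be the
number of unramified characters fixing $\pi_j$, and let $s(\pi_j)$ be the real
number $s>0$ for which the normalized induced representation
$\pi_j\times\pi_j|{\rm Nrd}|_F^{s}$ is reducible. Put $r_i=|I_i|$, and
$f_i=n(\pi_j)s(\pi_j)$ for $j\in I_i$. We write $\Hh(n,z)$ for the affine Hecke
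algebra of $\GL_n$ (type $\tilde A_{n-1}$) with parameter $z$.

\begin{main}[S\'echerre--Stevens~\cite{SS6}]
Every inertial class $\fs$ of $G$ has a type $(K,\rho)$ for which
$$
\Hh(G,\rho)\simeq\bigotimes_{i=1}^l\Hh(r_i,q^{f_i}),
$$
where $l$, $r_i$ and $f_i$ are the positive integers defined above.
\end{main}

Our starting point is the same as that of~\cite{SS6}, namely the following
earlier result. For it, see~\cite[Th\'eor\`eme~4.6, Proposition~5.5]{VS3}
and~\cite[Th\'eor\`emes~5.21,~5.23]{SS4}, together with~\cite{GSZ} in level zero
and~\cite[Theorem~4.6]{VSU0} for the value of $f$.

\begin{theoint}\label{thm:simple}
Let $\pi_0$ be an irreducible cuspidal representation of $G_0=\GL_{m_0}(D)$ and
let $r\ge1$. Then $\pi_0$ contains a maximal simple type $(J,\lambda)$, which is
a type for $[G_0,\pi_0]_{G_0}$, and $(J^r,\lambda^{\otimes r})$ has a cover in
$\GL_{rm_0}(D)$ with Hecke algebra $\Hh(r,q^f)$, where $f$ is the integer
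$n(\pi_0)s(\pi_0)$.
\end{theoint}

The problem is to combine the types of different cuspidal representations.
In~\cite{BK2,SS6} this is done by finding the level at which their simple
characters cease to agree and constructing a cover by induction. For inner forms
this requires the theory of endo-classes~\cite{BSS}, a translation principle,
common approximations, and $\beta$-extensions for non-strict lattice sequences.
The later constructions we know of, such as~\cite{MS} for modular coefficients
and~\cite{SY} for quaternionic classical groups, also proceed by gluing simple
characters.

None of these tools is used here. We retain just one feature of a cuspidal type.
A norm on a $D$-vector space $V$ defines a parahoric subgroup $\U(V)$, with
pro-$p$ radical $\U^+(V)$. Call an irreducible representation of $\U(V)$
\emph{rigid} if it contains an irreducible representation of $\U^+(V)$ whose
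stabilizer, in the normalizer of the norm, fixes only one point of the reduced
building of $\Aut_D(V)$. Maximal simple types induce to rigid representations
(Proposition~\ref{prop:cuspidal}), and the Main Theorem follows formally from
Theorem~\ref{thm:simple} and:

\begin{theoint}\label{thm:jacquet}
For $1\le j\le r$, let $V_j$ be a normed space and $\sigma_j$ a rigid
representation of $\U(V_j)$. Put $G=\Aut_D(\bigoplus_jV_j)$,
$L=\prod_j\Aut_D(V_j)$, $K_L=\prod_j\U(V_j)$ and $\sigma=\bigotimes_j\sigma_j$.
There are a parahoric subgroup $K$ of $G$ and an irreducible representation
$\rho$ of $K$ such that, for every parabolic subgroup $P=LN$ with Levi factor
$L$,
$$
\Hom_K(\rho,\omega)\simeq\Hom_{K_L}(\sigma,\omega_N),
$$
naturally in the smooth representation $\omega$ of $G$.
\end{theoint}

The pair $(K,\rho)$ is easy to describe. Add generic constants to the norms and
let $K$ be the parahoric subgroup of their direct sum. Then $\rho$ is the unique
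irreducible representation of $K$ whose invariants under $K\cap N$, and under
the opposite group, both contain $\sigma$.

This construction is Dat's parahoric induction~\cite[\S2]{Dat}. Its Clifford
theory was developed by Crisp, Meir and Onn~\cite[\S3]{CMO}. Reaching the
Jacquet module by moving along a line in the building, with the theorem of
Howlett and Lehrer~\cite{HL} applied at each wall, is the method of Moy and
Prasad~\cite{MP} in depth zero; see also~\cite{Bl}. Dat extends it to $\GL_n$ in
positive depth, but with the help of semisimple characters. What we add is a way
to identify the finite group which governs a wall without knowing anything about
such characters. The off-diagonal blocks which stabilize the relevant
representation of $\U^+$ can be multiplied, because of the commutator relation
between elementary matrices. Periodicity forces there to be as many of them
above the diagonal as below. Rigidity then makes the resulting ring semisimple.

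Our $(K,\rho)$ need not be a cover in the sense of~\cite{BK1}, since $\rho$ need
not be trivial on $K\cap N$; Theorem~\ref{thm:jacquet} takes the place of that
property. We do not reprove the further results of~\cite{SS6}, such as the
uniqueness of maximal simple types up to conjugacy.

\medskip

Section~\ref{S.notation} fixes notation and quotes two facts on finite groups.
Section~\ref{S.sums} recalls parahoric induction, with proofs.
Section~\ref{S.morphisms} contains the new argument, and
Theorem~\ref{thm:jacquet} is proved in section~\ref{S.jacquet}. Simple types
first appear in section~\ref{S.simple}, and the Main Theorem is deduced in
section~\ref{S.types}.

\section{Notation and preliminaries}\label{S.notation}

We fix a uniformizer $\varpi$ of $F$ and normalize the valuation of $D$ by
$\val(\varpi)=1$. Representations are smooth and complex. If a compact group $H$
acts on $\omega$, then $e_H$ is the projection on the invariants $\omega^H$, and
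$\omega[\sigma]$ is the isotypic component of an irreducible representation
$\sigma$ of $H$.

\subsection{}
A \emph{normed space} is a non-zero finite-dimensional right $D$-vector space
$V$ with a map $\alpha:V\to\RR\cup\{\infty\}$, infinite only at $0$, such that
$$
\alpha(vc)=\alpha(v)+\val(c),\qquad \alpha(v+v')\ge\min(\alpha(v),\alpha(v')).
$$
Norms are equivalent to the lattice functions $t\mapsto\{\alpha\ge t\}$
of~\cite{BL}. A direct sum is given the minimum of the norms, and every normed
space is a direct sum of lines. We write $V[s]$ for $V$ with the norm
$\alpha-s$. An automorphism $g$ of $V$ \emph{normalizes} $\alpha$ if
$\alpha\circ g=\alpha+t$ for a constant $t$, the \emph{degree} of $g$. Such
automorphisms, and also $D^\times$, act on
$$
\gr V=\bigoplus_{t\in\RR}\{\alpha\ge t\}/\{\alpha>t\}.
$$

For normed spaces $V,W$ and $s\in\RR$, put
$$
\fa_s(V,W)=\{a\in\Hom_D(V,W)\mid\alpha_W(av)\ge\alpha_V(v)+s\text{ for all }v\},
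$$
and $\fa_{s+}=\bigcup_{t>s}\fa_t$, $\ba_s=\fa_s/\fa_{s+}$. The group
$\ba_s(V,W)$ is finite, and zero for $s$ outside a discrete set. We regard its
elements as maps $\gr V\to\gr W$ of degree $s$; they commute with $D^\times$. We
have $\fa_0(V[t],W[s])=\fa_{s-t}(V,W)$. Since $\fa_{s+1}=\varpi\fa_s$, we also
have
\begin{equation}\label{eq:period}
\prod_{s\in\RR/\ZZ}|\ba_s(V,W)|=q^{\dim_F\Hom_D(V,W)}
=\prod_{s\in\RR/\ZZ}|\ba_s(W,V)|.
\end{equation}
Finally we put $\U(V)=\fa_0(V,V)^\times$ and $\U^+(V)=1+\fa_{0+}(V,V)$, so that
$\U(V)/\U^+(V)=\ba_0(V,V)^\times$.

\subsection{}\label{SS.iwahori}
An \emph{Iwahori decomposition} $K=NH\bN$ of a profinite group consists of
closed subgroups such that $H$ normalizes $N$ and $\bN$, and the product map
$N\times H\times\bN\to K$ is bijective. The notion is symmetric in $N$ and
$\bN$.

For a sum $V=V_1\oplus\dots\oplus V_r$ of normed spaces, we write
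$$
N^0=1+\bigoplus_{i<j}\fa_0(V_j,V_i),\qquad
N^+=1+\bigoplus_{i<j}\fa_{0+}(V_j,V_i),
$$
and define $\bN^0,\bN^+$ in the same way with $i>j$. Gaussian elimination by
blocks gives an Iwahori decomposition
\begin{equation}\label{eq:iwplus}
\U^+(V)=N^+\cdot\textstyle\prod_j\U^+(V_j)\cdot\bN^+.
\end{equation}
We say that the $V_j$ are \emph{in general position} if $\ba_0(V_j,V_i)=0$ for
all $i\ne j$. This can be achieved by adding constants to their norms. In that
case $\ba_0(V,V)$ is block diagonal, so there is also an Iwahori decomposition
\begin{equation}\label{eq:iwzero}
\U(V)=N^+\cdot\textstyle\prod_j\U(V_j)\cdot\bN^+.
\end{equation}

\subsection{}
We need two classical facts about a finite product $S=\prod_a\SL_{n_a}(k_a)$ of
special linear groups over finite fields.

\begin{prop}[{\cite[Theorem~2.4]{HL}}]\label{prop:HL}
Let $\sA,\bsA$ be the unipotent radicals of two opposite parabolic subgroups of
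$S$. For any representation $W$ of $S$, the map $e_\sA:W^{\bsA}\to W^\sA$ is
bijective.
\end{prop}

\begin{prop}[{\cite[Theorem~1.1]{St}}]\label{prop:St}
If $n_a\ge5$ for all $a$, then $H^2(S,\CC^\times)=0$.
\end{prop}

The reference for the second statement treats one factor. The factors are
perfect, so the Schur multiplier of $S$ is the product of theirs.

\section{Marked spaces and their sums}\label{S.sums}

\subsection{}
The results of this section are due to Dat~\cite[\S2]{Dat}; see
also~\cite[\S2]{CMO}. Over $\CC$ the proofs take a few lines.

\begin{lemm}\label{lem:iota}
Let $K=NH\bN$ be an Iwahori decomposition and $\sigma$ an irreducible
representation of $H$.
\begin{enumerate}
\item[(i)] There is a unique irreducible representation $\rho=\iota(\sigma)$ of
$K$ such that $\sigma$ occurs in both $\rho^N$ and $\rho^{\bN}$. We have
$\rho^N\simeq\sigma\simeq\rho^{\bN}$; in particular $\iota$ is injective.
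\item[(ii)] The map $e_N:\rho^{\bN}\to\rho^N$ is bijective.
\item[(iii)] Let $\omega$ be a representation of $K$ and $\pr$ its projection on
$\omega[\rho]$. Then $e_Nv=e_N\pr(v)$ for $v\in e_{\bN}\,\omega[\sigma]$, and
$e_Ne_{\bN}\,\omega[\sigma]=\omega[\rho]^N$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $I=\Ind_{NH}^K\sigma$, with $N$ acting trivially on $\sigma$. Its
irreducible summands are the $\rho$ such that $\sigma$ occurs in $\rho^N$. By
the Iwahori decomposition, $f\mapsto f(1)$ is an $H$-isomorphism
$I^{\bN}\to\sigma$. So exactly one irreducible summand $\rho$ of $I$ has
non-zero $\bN$-invariants, and $\rho^{\bN}\simeq\sigma$. By symmetry
$\rho^N\simeq\sigma$, which proves (i). Since $(e_Nf)(1)=f(1)$, the map in (ii)
is injective, hence bijective.

In (iii) we may assume $\omega$ irreducible. If $e_Nv\ne0$ for some
$v\in e_{\bN}\,\omega[\sigma]$, then $\omega\simeq\rho$ by (i). For
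$\omega=\rho$ the assertions follow from (ii).
\end{proof}

\subsection{}
We apply this to the groups $\U^+(V)$.

\begin{defi}
A \emph{marked space} $X$ is a normed space together with an isomorphism class
$\tau_X$ of irreducible representations of $\U^+(X)$, its \emph{mark}. The space
$X[s]$ is given the same mark as $X$. The sum $X_1\oplus\dots\oplus X_r$ is
given the mark $\iota(\tau_{X_1}\otimes\dots\otimes\tau_{X_r})$ defined
by~\eqref{eq:iwplus}.
\end{defi}

\begin{lemm}\label{lem:assoc}
The mark of a sum is unchanged if the summands are reordered or grouped. For
spaces $V_j$ in general position and irreducible representations $\sigma_j$ of
$\U(V_j)$, the same is true of the representation
$\iota(\sigma_1\otimes\dots\otimes\sigma_r)$ defined by~\eqref{eq:iwzero}.
\end{lemm}

\begin{proof}
Suppose we group consecutive summands and apply $\iota$ in two stages. Taking
invariants in two stages, we see that the result has the property which
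characterizes $\iota$ in Lemma~\ref{lem:iota}(i). For two summands, reversing
the order exchanges $N^+$ and $\bN^+$, which does not affect $\iota$. Together
these two facts allow us to transpose adjacent summands, hence to reorder them
at will.
\end{proof}

\section{Morphisms and rigidity}\label{S.morphisms}

\subsection{}
For a marked space $X$, let $\Gamma(X)$ be the group of $D$-automorphisms which
normalize the norm and stabilize the mark. It contains $\varpi$.

\begin{defi}
Let $X,Y$ be marked spaces. We denote by $\Mor_0(X,Y)$ the image in $\ba_0(X,Y)$
of the group of those $u\in\fa_0(X,Y)$ for which the element
$1+u\in\U(Y\oplus X)$ stabilizes $\tau_{Y\oplus X}$. The elements of
$$
\Mor_s(X,Y)=\Mor_0(X,Y[s])\subseteq\ba_s(X,Y)
$$
are called \emph{morphisms of degree $s$} from $X$ to $Y$.
\end{defi}

The condition on $u$ depends only on its class $\bar u$ modulo $\fa_{0+}$. If
$X=Y$, then $Y\oplus X$ means the sum of two copies. We do not assume that the
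identity map is a morphism.

\begin{lemm}\label{lem:compose}
\begin{enumerate}
\item[(i)] Let $X=X_1\oplus\dots\oplus X_r$ and $u\in\fa_0(X_j,X_i)$, with
$i\ne j$. Then $1+u$ stabilizes $\tau_X$ if and only if
$\bar u\in\Mor_0(X_j,X_i)$.
\item[(ii)] A composite of morphisms is a morphism.
\item[(iii)] The composite of a morphism from $X$ to $Y$ with an element of
$\Gamma(X)$ or $\Gamma(Y)$ is a morphism.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) We may assume $r>2$. By Lemma~\ref{lem:assoc}, we can write
$X=(X_i\oplus X_j)\oplus Z$. The element $1+u$ normalizes each factor of the
corresponding Iwahori decomposition, so conjugation by it commutes with the
injective map $\iota$. Hence it stabilizes $\tau_X$ if and only if it stabilizes
$\tau_{X_i\oplus X_j}\otimes\tau_Z$.

(ii) By shifting the norms, we reduce to $\bar u\in\Mor_0(X_2,X_1)$ and
$\bar v\in\Mor_0(X_3,X_2)$. By (i), the mark of $X_1\oplus X_2\oplus X_3$ is
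stabilized by $1+u$ and $1+v$, and so by their commutator $1+uv$. Now apply (i)
again.

(iii) An element of $\Gamma(Y)$ of degree $t$ is an isomorphism of marked spaces
$Y[s]\to Y[s+t]$, and likewise for $X$. So this is transport of structure.
\end{proof}

\subsection{}
The following symmetry is the key to the paper.

\begin{prop}\label{prop:count}
For any marked spaces $X,Y$, we have
$$
\prod_{s\in\RR/\ZZ}|\Mor_s(X,Y)|=\prod_{s\in\RR/\ZZ}|\Mor_s(Y,X)|.
$$
In particular, if there is a non-zero morphism from $X$ to $Y$, then there is
one from $Y$ to $X$.
\end{prop}

\begin{proof}
Let $d(s)$ be the dimension of the mark $\tau_s$ of $Y[s]\oplus X$. This is a
step function of $s$, and conjugation by ${\rm diag}(\varpi,1)$ shows that
$d(s+1)=d(s)$.

Fix $s$ and use the notation of paragraph~\ref{SS.iwahori} for $Y[s]\oplus X$.
Put $K=\U^+(Y[s]\oplus X)=N^+H\bN^+$, where $H=\U^+(Y)\times\U^+(X)$. For small
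$\varepsilon>0$ we have
$$
\U^+(Y[s-\varepsilon]\oplus X)=N^0H\bN^+=N^0K,
$$
and $K$ is normal in this group. By Lemma~\ref{lem:iota}(ii), the operator
$e_{N^0}$, and therefore $e_{N^+}$, is non-zero on the space
$(\tau_{s-\varepsilon})^{\bN^+}\simeq\tau_Y\otimes\tau_X$. By
Lemma~\ref{lem:iota}(iii), the restriction of $\tau_{s-\varepsilon}$ to $K$
contains $\tau_s$. It does so only once, because that space is irreducible under
$H$. By Clifford's theorem, the restriction is the sum of the distinct
$N^0$-conjugates of $\tau_s$. This gives the first of the formulas
$$
d(s-\varepsilon)=d(s)\,\frac{|\ba_s(X,Y)|}{|\Mor_s(X,Y)|},\qquad
d(s+\varepsilon)=d(s)\,\frac{|\ba_{-s}(Y,X)|}{|\Mor_{-s}(Y,X)|}.
$$
The second follows on exchanging $X$ and $Y$, since $Y[t]\oplus X$ and
$X[-t]\oplus Y$ have the same mark. As $d$ is periodic, the product of the
ratios $d(s+\varepsilon)/d(s-\varepsilon)$ over $s\in\RR/\ZZ$ is $1$. The result
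follows from~\eqref{eq:period}.
\end{proof}

\subsection{}
We now bring in the hypothesis of Theorem~\ref{thm:jacquet}.

\begin{defi}
A marked space $X$ with norm $\alpha$ is \emph{rigid} if the only norms
normalized by $\Gamma(X)$ are the $\alpha+c$, for $c\in\RR$. An irreducible
representation of $\U(V)$ is \emph{rigid} if it contains a mark which makes the
normed space $V$ rigid.
\end{defi}

Rigidity is preserved by shifting the norm and by conjugating the mark under
$\U(X)$.

\begin{lemm}\label{lem:irred}
If $X$ is rigid, then $0$ and $\gr X$ are the only graded subgroups of $\gr X$
stable under $\Gamma(X)$ and $D^\times$.
\end{lemm}

\begin{proof}
Let $W=\bigoplus_tW_t$ be such a subgroup, and let $\varepsilon>0$ be smaller
than all the gaps between values of $\alpha$. For $v\ne0$ with $\alpha(v)=t$,
put $\alpha'(v)=t+\varepsilon$ if the class of $v$ lies in $W_t$, and
$\alpha'(v)=t$ otherwise. Each set $\{\alpha'\ge s\}$ is either some
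$\{\alpha\ge t\}$ or the inverse image in it of $W_t$, so is a subgroup. By the
stability of $W$, it follows that $\alpha'$ is a norm normalized by $\Gamma(X)$.
Hence $\alpha'-\alpha$ is constant, and $W$ is $0$ or $\gr X$.
\end{proof}

For the rest of this section, $X=X_1\oplus\dots\oplus X_r$ is a sum of rigid
marked spaces. Put
$$
R_{ij}=\Mor_0(X_j,X_i),\qquad R=\bigoplus_{i,j}R_{ij}\subseteq\ba_0(X,X).
$$
By Lemma~\ref{lem:compose}(ii), this is a finite ring, a priori without
identity.

\begin{prop}\label{prop:ring}
The ring $R$ is a (possibly empty) product of matrix algebras over finite
fields.
\end{prop}

\begin{proof}
Let $u\in R_{ij}$ be non-zero. We claim that there is $v\in R_{ji}$ such that
$vu$ is not nilpotent.

Let $v$ range over the morphisms of all degrees from $X_i$ to $X_j$, and let $T$
be the set of the composites $vu$. By Proposition~\ref{prop:count}, the $v$ are
not all zero. By Lemma~\ref{lem:compose}(iii), the intersection of their kernels
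is stable under $\Gamma(X_i)$ and $D^\times$, so it is zero by
Lemma~\ref{lem:irred}. Thus $T\ne\{0\}$. By the same two lemmas, the sum of the
images of the elements of $T$ is all of $\gr X_j$. So there are non-zero
products $b_1\cdots b_n$ of elements of $T$, for every $n$.

Now $T$ is closed under composition and is finite modulo powers of $\varpi$. For
large $n$, two of the partial products $b_1\cdots b_k$ therefore agree up to a
power of $\varpi$. Absorbing this power in $v$, we get a relation $b=b\cdot vu$
with $b\in T$ non-zero. Then $vu$ is not nilpotent and $v$ has degree $0$, as
claimed.

Suppose that a nilpotent ideal of $R$ contains an element $a$ with a non-zero
block $u\in R_{ij}$. With $v$ as in the claim, the ideal contains $vavu=(vu)^2$,
which is absurd. So $R$ has no non-zero nilpotent ideal, and the proposition
follows from Wedderburn's theorems (which do not presuppose an identity).
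\end{proof}

\subsection{}\label{SS.S}
Write $R\simeq\prod_a{\rm M}_{n_a}(k_a)$ and let $1_R$ be its identity. If
$p_j$ is the projector on $X_j$, then $p_j1_R$ and $1_Rp_j$ lie in $R$, so both
are equal to $1_Rp_j1_R$. Call this element $1_j$. The $1_j$ are orthogonal
idempotents with sum $1_R$, and $R_{ij}=1_iR1_j$.

We embed $S=\prod_a\SL_{n_a}(k_a)$ in $\U(X)/\U^+(X)$ by $g\mapsto g+1-1_R$, and
denote by $\tilde S$ its inverse image in $\U(X)$. The groups
$$
\sA=1+\bigoplus_{i<j}R_{ij},\qquad\bsA=1+\bigoplus_{i>j}R_{ij}
$$
are the unipotent radicals of two opposite parabolic subgroups of $S$. Let
$A\subseteq N^0$ and $\bar A\subseteq\bN^0$ be their inverse images.

\begin{prop}\label{prop:kappa}
The mark $\tau_X$ extends to a representation $\kappa$ of $\tilde S$ such that
$A$ acts trivially on $\kappa^{N^+}$ and $\bar A$ acts trivially on
$\kappa^{\bN^+}$.
\end{prop}

\begin{proof}
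We stabilize, as in algebraic $K$-theory. Let $Y$ be the sum of four copies of
$X$. Then $X'=X\oplus Y$ is a sum of $5r$ rigid spaces, with ring
${\rm M}_5(R)$ and group $S'=\prod_a\SL_{5n_a}(k_a)$. This group is generated by
the elementary matrices $1+u$, with $u$ a morphism of degree $0$ between two
distinct summands. By Lemma~\ref{lem:compose}(i), the group $\tilde S'$
stabilizes $\tau_{X'}$. By Proposition~\ref{prop:St}, there is an extension
$\kappa'$ of $\tau_{X'}$ to $\tilde S'$.

The subgroup $\tilde S\times\U^+(Y)$ of $\tilde S'$ normalizes
$C_0=1+\fa_{0+}(Y,X)$. Its representation on $(\kappa')^{C_0}$ extends
$\tau_X\otimes\tau_Y$, so has the form $\kappa\otimes\tau_Y$ for an extension
$\kappa$ of $\tau_X$.

Let $i<j$ and let $u\in\fa_0(X_j,X_i)$ lift an element of $R_{ij}$. We must show
that $1+u$ acts trivially on $\kappa^{N^+}$. Put
$$
Z_1=X_1\oplus\dots\oplus X_i,\qquad
Z_2=X_{i+1}\oplus\dots\oplus X_r\oplus Y,\qquad C=1+\fa_{0+}(Z_2,Z_1).
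$$
Since $C\subseteq N^+C_0$, the space $\kappa^{N^+}\otimes\tau_Y$ is contained in
$(\kappa')^C$, on which $H=\U^+(Z_1)\times\U^+(Z_2)$ acts irreducibly. Choose a
copy $X_j'$ of $X_j$ in $Y$. Let $u'\in\fa_0(X_j',X_i)$ be the copy of $u$, and
let $w\in\fa_0(X_j,X_j')$ lift $1_j$. Both $1+u'$ and $1+w$ lie in $\tilde S'$
and normalize $C$. The commutators of $1+u'$ with $H$ lie in $C$, so $1+u'$ acts
on $(\kappa')^C$ by a scalar. Its commutator $1+u'w$ with $1+w$ therefore acts
trivially there. As $1+u\in(1+u'w)C$, so does $1+u$.

The definition of $\kappa$ does not involve the order of the $X_j$, so reversing
the order gives the assertion for $\bar A$.
\end{proof}

\section{Jacquet modules}\label{S.jacquet}

We continue with a sum $X=X_1\oplus\dots\oplus X_r$ of rigid marked spaces, and
put $\tau_L=\bigotimes_j\tau_{X_j}$. Let $\omega$ be a representation of
$G=\Aut_D(X)$, and let $N=1+\bigoplus_{i<j}\Hom_D(X_j,X_i)$.

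\subsection{}
We first cross a single wall.

\begin{lemm}\label{lem:wall}
Let $i<j$, and suppose that $\ba_0(X_k,X_{k'})=0$ whenever $k\ne k'$ and
$\{k,k'\}\ne\{i,j\}$. Then $e_{N^0}$ induces a bijection
$$
e_{N^+}e_{\bN^0}\,\omega[\tau_L]\longrightarrow
e_{N^0}e_{\bN^+}\,\omega[\tau_L].
$$
\end{lemm}

\begin{proof}
We have $N^0=(1+\fa_0(X_j,X_i))N^+$. By Lemma~\ref{lem:compose}(i), the
stabilizer of $\tau_X$ in $N^0$ is the group $A$ of paragraph~\ref{SS.S}.
Likewise its stabilizer in $\bN^0$ is $\bar A$. The other elements of $N^0$ and
$\bN^0$ carry $\omega[\tau_X]$ into different isotypic components. So, writing
$\pr$ for the projection on $\omega[\tau_X]$, we have
\begin{equation}\label{eq:pr}
\pr(e_{N^0}v)=\frac{e_Av}{(N^0:A)},\qquad
\pr(e_{\bN^0}v)=\frac{e_{\bar A}v}{(\bN^0:\bar A)},\qquad
\text{for }v\in\omega[\tau_X].
\end{equation}
With $\kappa$ as in Proposition~\ref{prop:kappa}, write
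$\omega[\tau_X]=\kappa\otimes W$, where $W=\Hom_{\U^+(X)}(\kappa,\omega)$ is a
representation of $S$. On $\kappa^{N^+}\otimes W$ we have $e_A=1\otimes e_\sA$,
and on $\kappa^{\bN^+}\otimes W$ we have $e_{\bar A}=1\otimes e_{\bsA}$.

We compute the source. Since $\pr$ commutes with $\bar A$, it maps
$e_{\bN^0}\,\omega[\tau_L]$ into
$\omega[\tau_X]^{\bar A}=\kappa^{\bN^+}\otimes W^{\bsA}$. The latter space lies
in $\omega[\tau_L]$, so~\eqref{eq:pr} shows that it is the whole image. By
Lemma~\ref{lem:iota}(iii) and (ii),
$$
e_{N^+}e_{\bN^0}\,\omega[\tau_L]=e_{N^+}(\kappa^{\bN^+}\otimes W^{\bsA})
=\kappa^{N^+}\otimes W^{\bsA}.
$$
For the target, Lemma~\ref{lem:iota}(iii) and the relations
$e_{N^0}=e_{N^0}e_{N^+}=e_{N^0}e_A$ give
$$
e_{N^0}e_{\bN^+}\,\omega[\tau_L]=e_{N^0}(\kappa^{N^+}\otimes W)
=e_{N^0}(\kappa^{N^+}\otimes W^\sA).
$$
Our map is thus the composite
$$
\kappa^{N^+}\otimes W^{\bsA}\xrightarrow{\ 1\otimes e_\sA\ }
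\kappa^{N^+}\otimes W^\sA\xrightarrow{\ e_{N^0}\ }
e_{N^0}(\kappa^{N^+}\otimes W^\sA).
$$
The first arrow is bijective by Proposition~\ref{prop:HL}, and the second
by~\eqref{eq:pr}.
\end{proof}

\subsection{}
Now we move off to infinity.

\begin{prop}[{cf.~\cite[\S6]{MP},~\cite[\S3]{Dat}}]\label{prop:jacquet}
If the $X_j$ are in general position, the projection $\omega\to\omega_N$ induces
a bijection $e_{N^+}e_{\bN^+}\,\omega[\tau_L]\to\omega_N[\tau_L]$.
\end{prop}

\begin{proof}
For $x\in\RR^r$, put $X(x)=\bigoplus_jX_j[x_j]$. The $(i,j)$-block of
$\fa_0(X(x),X(x))$ is $\fa_{x_i-x_j}(X_j,X_i)$. Call \emph{walls} the
hyperplanes $x_i-x_j=s$ with $i\ne j$ and $\ba_s(X_j,X_i)\ne0$. They form a
locally finite family, and $0$ lies on none of them. The group $\U^+(X(x))$ is
constant on each connected component of their complement. Choose $x$ in the
component of $0$ such that the ray
$$
x(t)=x+t(1,2,\dots,r),\qquad t\ge0,
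$$
never meets two walls at once. This excludes only countably many hyperplanes of
values of $x$.

Let $N_t^0,N_t^+,\bN_t^0,\bN_t^+$ be the groups attached to $X(x(t))$. As $t$
grows, $N_t^+$ increases and exhausts $N$, while $\bN_t^+$ shrinks to $1$. When
$x(t)$ is on no wall, put
$$
\Omega_t=e_{N_t^+}e_{\bN_t^+}\,\omega[\tau_L].
$$
When $x(t)$ is on a wall and $\varepsilon>0$ is small, we have
$$
(N^+_{t-\varepsilon},\bN^+_{t-\varepsilon})=(N_t^+,\bN_t^0),\qquad
(N^+_{t+\varepsilon},\bN^+_{t+\varepsilon})=(N_t^0,\bN_t^+).
$$
So Lemma~\ref{lem:wall}, applied to $X(x(t))$, says that
$e_{N^+_{t+\varepsilon}}$ maps $\Omega_{t-\varepsilon}$ bijectively to
$\Omega_{t+\varepsilon}$. By composition, $e_{N_t^+}:\Omega_0\to\Omega_t$ is
bijective whenever $\Omega_t$ is defined. This map does not change the image of
a vector in $\omega_N$.

A vector of $\Omega_0$ with image zero in $\omega_N$ is killed by $e_{N_t^+}$
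for large $t$, so is zero. Conversely, any element of $\omega_N[\tau_L]$ lifts
to some $v\in\omega[\tau_L]$. For large $t$, the vector $v$ is fixed by
$\bN_t^+$, and then $e_{N_t^+}v$ is a lift lying in $\Omega_t$. Hence there is a
lift in $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacquet}]
Shift the norms so that the $V_j$ are in general position. Put
$K=\U(\bigoplus_jV_j)$, and let $\rho=\iota(\sigma)$ be defined
by~\eqref{eq:iwzero}. The parabolic subgroups with Levi factor $L$ correspond to
the orderings of the $V_j$, and $\rho$ is independent of the ordering by
Lemma~\ref{lem:assoc}. So it is enough to treat the group $N$ above.

The irreducible components of $\sigma_j|\U^+(V_j)$ are conjugate under
$\U(V_j)$, so each of them makes $V_j$ rigid. Thus
Proposition~\ref{prop:jacquet} applies to every component $\tau_L$ of the
restriction of $\sigma$ to $\prod_j\U^+(V_j)$. The direct sum of the resulting
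bijections is $K_L$-equivariant. Taking $\sigma$-isotypic parts and using
Lemma~\ref{lem:iota}(iii), we find that the projection to $\omega_N$ induces an
isomorphism
$$
\omega[\rho]^{N^+}=e_{N^+}e_{\bN^+}\,\omega[\sigma]\longrightarrow
\omega_N[\sigma].
$$
Since $\rho^{N^+}\simeq\sigma$, the theorem follows on applying
$\Hom_{K_L}(\sigma,-)$.
\end{proof}

\section{Simple types}\label{S.simple}

\subsection{}
Let $(J,\lambda)$ be a maximal simple type in $\Aut_D(V)$. We use the following
basic features of its construction (see~\cite[\S3]{VS1}, \cite[\S2]{VS2}
and~\cite[\S\S4--5]{VS3}). There are a field extension $E$ of $F$ in
$\End_D(V)$, with centralizer $B$, and a norm on $V$ (given by a lattice chain)
which is normalized by $E^\times$, such that:
\begin{enumerate}
\item[(a)] $\mathfrak B=\fa_0(V,V)\cap B$ is a maximal order of $B$, and
$J=\mathfrak B^\times J^1$, where $J^1=J\cap\U^+(V)$;
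\item[(b)] $\lambda|J^1$ is a multiple of an irreducible representation $\eta$,
and $E^\times J$ normalizes $J^1$ and $\eta$;
\item[(c)] the set of elements of $\Aut_D(V)$ which intertwine $\eta$ is
$J^1B^\times J^1$.
\end{enumerate}
In level zero, $E=F$, the group $J=\U(V)$ is maximal compact and $\eta$ is
trivial.

We also use the theorem of Broussous and Lemaire~\cite[Theorem~II.1.1]{BL}: the
norms on $V$ normalized by $E^\times$, taken up to additive constants, are in
$B^\times$-equivariant bijection with the points of the reduced building of
$B^\times$.

\begin{prop}\label{prop:cuspidal}
The representation $\Ind_J^{\U(V)}\lambda$ is irreducible and rigid.
\end{prop}

\begin{proof}
By (a) and (c), an element of $\U(V)$ which intertwines $\eta$ lies in $J$. By
(b), so does one which intertwines $\lambda$. Mackey's criterion shows that
$\Ind_J^{\U(V)}\lambda$ and $\tau=\Ind_{J^1}^{\U^+(V)}\eta$ are irreducible, and
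the first contains the second. Let $X$ be $V$ with the mark $\tau$. By (b), the
group $\Gamma(X)$ contains $E^\times\mathfrak B^\times$. The unit group of a
maximal order fixes only one point of the reduced building of $B^\times$. So
$E^\times\mathfrak B^\times$ normalizes only one norm on $V$ up to constants,
and $X$ is rigid.
\end{proof}

\section{Types and Hecke algebras}\label{S.types}

We now prove the Main Theorem, with the notation of the introduction. Without
changing $\fs$, we may assume that each class $I_i$ is an interval on which
$\pi_j$ is constant. For each class we choose a maximal simple type as in
Theorem~\ref{thm:simple}, and call it $(J_j,\lambda_j)$ for $j\in I_i$. Then
$(J_L,\lambda_L)=(\prod_jJ_j,\bigotimes_j\lambda_j)$ is a type for $[L,\pi]_L$.

\subsection{The type}
By Proposition~\ref{prop:cuspidal}, Theorem~\ref{thm:jacquet} applies to the
representations $\sigma_j=\Ind_{J_j}^{\U(V_j)}\lambda_j$. With Frobenius
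reciprocity, it gives a pair $(K,\rho)$ and natural isomorphisms
\begin{equation}\label{eq:type}
\Hom_K(\rho,\omega)\simeq\Hom_{J_L}(\lambda_L,\omega_N),
\end{equation}
for all parabolic subgroups $P=LN$. An irreducible $\omega$ lies in $\Rr^\fs(G)$
if and only if, for some such $P$, the Jacquet module $\omega_N$ has a
subquotient which is an unramified twist of $\pi$, that is, contains
$\lambda_L$. By~\eqref{eq:type}, this happens if and only if $\omega$ contains
$\rho$. So $(K,\rho)$ is an $\fs$-type.

\subsection{The Hecke algebra}
Let $M=\prod_{i=1}^lM_i$ be the Levi subgroup obtained by merging the blocks of
$L$ in each class. Let $Q$ and $\bar Q$ be the upper and lower block triangular
parabolic subgroups with Levi factor $M$. We write $\boldsymbol i$ and
$\boldsymbol r$ for normalized parabolic induction and restriction; the
normalization has no effect on compact subgroups. The product of the covers in
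Theorem~\ref{thm:simple} is a cover $(J_M,\lambda_M)$ of $(J_L,\lambda_L)$ in
$M$, and
\begin{equation}\label{eq:heckeM}
\Hh(M,\lambda_M)\simeq\bigotimes_{i=1}^l\Hh(r_i,q^{f_i}).
\end{equation}
Being a cover, it is a type for $\fs_M=[L,\pi]_M$, and the
$\lambda_M$-isotypic part of any representation of $M$ projects isomorphically
on the $\lambda_L$-isotypic part of its Jacquet modules relative to
$L$~\cite[Theorems~7.9,~8.3]{BK1}. In particular
$\Sigma=\cInd_{J_M}^M\lambda_M$ lies in $\Rr^{\fs_M}(M)$.
From~\eqref{eq:type} and the transitivity of Jacquet functors we get the first
of the natural isomorphisms
$$
\Hom_G(\cInd_K^G\rho,\omega)\simeq\Hom_M(\Sigma,\boldsymbol r_Q\omega)
\simeq\Hom_G(\boldsymbol i_{\bar Q}\Sigma,\omega).
$$
The second is Bernstein's second adjunction (see~\cite{Bu}). Hence
$\cInd_K^G\rho\simeq\boldsymbol i_{\bar Q}\Sigma$.

It remains to see that the algebra homomorphism
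$\End_M(\Sigma)\to\End_G(\boldsymbol i_{\bar Q}\Sigma)$ is bijective. This is
standard (cf.~\cite{Ro}), and we recall the argument. Under Frobenius
reciprocity, the homomorphism becomes the map
$$
\Hom_M(\Sigma,\Sigma)\to
\Hom_M(\boldsymbol r_{\bar Q}\boldsymbol i_{\bar Q}\Sigma,\Sigma)
$$
induced by the canonical surjection
$\boldsymbol r_{\bar Q}\boldsymbol i_{\bar Q}\Sigma\to\Sigma$. By the geometric
lemma~\cite[2.12]{BZ}, the kernel of this surjection has a finite filtration
indexed by the non-diagonal matrices $(c_{ik})$ of non-negative integers whose
row and column sums are the sizes of the blocks of $M$. The corresponding
quotient is obtained from $\Sigma$ by parabolic restriction from each $M_i$ to
$\prod_k\GL_{c_{ik}}(D)$, followed by parabolic induction from
$\prod_i\GL_{c_{ik}}(D)$ to each $M_k$. Choose $i\ne k$ with $c_{ik}>0$. The
cuspidal support of any irreducible subquotient of this quotient then involves,
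in the factor $M_k$, an unramified twist of $\pi_j$ with $j\in I_i$. So the
kernel has no component in $\Rr^{\fs_M}(M)$, and admits no non-zero map to
$\Sigma$. This proves the bijectivity.

Passing to opposite algebras, we get $\Hh(G,\rho)\simeq\Hh(M,\lambda_M)$.
Together with~\eqref{eq:heckeM}, this completes the proof of the Main
Theorem.\qed

\end{document}
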